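# The growth of nilpotent quiver representations over $\mathbb F_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{NI}_Q(n)$ be the number of isomorphism classes of $n$-dimensional nilpotent indecomposable $\mathbb F_1$-representations of a quiver $Q$. For every connected quiver with first Betti number at least two, we determine $\mathrm{NI}_Q(n)^{1/n}$ up to a bounded factor. It is a product of explicit rational powers of $n,\log n,\log\log n,\dots$, and iterated logarithms of every depth occur. For the quiver with one vertex and $r\ge2$ loops, we determine $\mathrm{NI}_Q(n)$ itself up to a factor $1+o(1)$.

## 1. Introduction

### Previous results

Quiver representations over $\mathbb F_1$ were introduced by Szczesny [Sz]. Let $\mathbb L_r$ be the quiver with one vertex and $r$ loops. Jun and Sistko [JS] write $Q\le_{\rm nil}Q'$ if $\mathrm{NI}_Q(n)=O(\mathrm{NI}_{Q'}(Cn))$ for some integer $C$. They proved that $Q\le_{\rm nil}\mathbb L_2$ for all $Q$. Among connected quivers, they showed that the trees form the class of $\mathbb L_0$, the quivers of type $\tilde{\mathbb A}$ form the class of $\mathbb L_1$, and every quiver with first Betti number at least two is equivalent to $\mathbb L_2$. Jun, Kim and Sistko [JKS] completed the classification: the remaining quivers, the proper pseudotrees, form one class, of exponential growth.

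To my knowledge these are the best previous results. They neither give the order of growth in the top class nor distinguish its members.

In related work, Bassino, Nicaud and Weil [BNW] counted tuples of partial injections without the nilpotency condition. Elvey Price, Fang and Wallner [EFW] found Airy-type asymptotics for a different family of acyclic graphs.

### New results

A *cycle* is an oriented cycle without repeated vertices; loops are cycles. Subquivers need not be full. Put $q=|Q_0|$ and
$$\rho=\rho(Q)=\max_S |S_1|/|S_0|,$$
where $S$ runs over the nonempty subquivers. A connected quiver has first Betti number at least two exactly when $\rho>1$.

Let $\mathcal D_0$ be the set of subquivers attaining this maximum, and put $b_0=0$. For $j\ge1$ define recursively:

* $\mathcal C_j$ is the set of cycles $C$ such that every $S\in\mathcal D_{j-1}$ contains $C$ or is disjoint from it, and $R^j$ is the union of these cycles.
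* $\displaystyle b_j=\min_{S\in\mathcal D_{j-1}}\frac{|S_1\cap R^j_1|-|S_0\cap R^j_0|}{|S_0|}$, and $\mathcal D_j\subseteq \mathcal D_{j-1}$ is the set of minimizers.
* $a_j=b_j-b_{j-1}$.

We shall see that $a_j\ge0$, and that $a_j=0$ for $j>q$. Write $\ell_0=n$ and $\ell_{j+1}=\log \ell_j$. The notation $f\asymp g$ means that $f/g$ eventually lies between two positive constants.

**Theorem A.** *For every connected quiver with $\rho>1$,*
$$\mathrm{NI}_Q(n)^{1/n}\asymp F(n):=\frac{n^{\rho-1}}{(\log n)^{a_1}(\log\log n)^{a_2}\cdots \ell_q^{\,a_q}}.$$
*For every $k$ there is such a quiver with $a_1,\dots,a_k>0$.*

For example:

* If $Q$ is acyclic, then $F=n^{\rho-1}$.
* If $\mathcal D_0$ consists of one strongly connected subquiver, then $F=(n/\log n)^{\rho-1}$.
* If $Q$ is $\mathbb L_2$ with a second vertex attached by one arrow in each direction, then $F=n/\sqrt{\log n\,\log\log n}$.

The proof of $Q\le_{\rm nil}\mathbb L_2$ in [JS] uses the dilation $C=2^{|Q_0|+|Q_1|-1}$. Theorem A immediately gives the true threshold.

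**Corollary.** *Let $Q,Q'$ be connected, with $\rho=\rho(Q)>1$ and $\rho'=\rho(Q')>1$. Then $\mathrm{NI}_Q(n)/\mathrm{NI}_{Q'}(\lfloor Cn\rfloor)$ tends to $0$ if $C>\frac{\rho-1}{\rho'-1}$, and to $\infty$ if $0<C<\frac{\rho-1}{\rho'-1}$.*

I do not determine the bounded factor in Theorem A for general $Q$. For loop quivers we obtain much more. Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$.

**Theorem B.** *Fix $r\ge2$ and put $\kappa=\frac{r-1}{2r}$. Let $Y\sim n/(r\log n)$ be the positive solution of*
$$n=Y\Bigl(1+r\log\frac{(r-1)^2Y}{r}\Bigr).$$
*Then*
$$\mathrm{NI}_{\mathbb L_r}(n)\sim c_r\,\frac{Y^{7(r-1)/6}}{n^{r/2}}\Bigl(\frac{r^rY^{r-1}}{e^{r-1}}\Bigr)^{n}\exp\Bigl(r(r-1)Y-\zeta\kappa^{1/3}\frac{n-Y}{Y^{2/3}}\Bigr),$$
*where*
$$c_r=\frac{r^{5(r-1)/6}(r-1)^{(2r+3)/6}}{2^{2/3}\sqrt{2\pi}\,e^r\operatorname{Ai}'(-\zeta)}.$$
*In particular, $\mathrm{NI}_{\mathbb L_r}(n)^{1/n}\sim r\bigl(n/(e\log n)\bigr)^{r-1}$.*

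### Conventions

An $\mathbb F_1$-representation assigns a finite set (its nonzero elements) to each vertex and a partial injection to each arrow. Equivalently, it is a *winding* $\Gamma\to Q$: a finite quiver coloured by $Q$, in which each vertex has at most one incoming and at most one outgoing arrow of each colour. The dimension is the number of vertices of $\Gamma$. The representation is nilpotent exactly when $\Gamma$ is acyclic, and indecomposable exactly when $\Gamma$ is connected [JS, §3].

Let $W_n=\sum_\Gamma1/|\operatorname{Aut}\Gamma|$, summed over the isomorphism classes of acyclic windings with $n$ vertices, connected or not. The automorphism group of a connected winding acts freely on its vertices, so
$$\mathrm{NI}_Q(n)\le nW_n.\tag{1}$$
The letters $c,K$ denote positive constants depending only on $Q$. They may change from line to line.

## 2. Windings with a given profile

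A *profile* of size $n$ is a vector $d$ of nonnegative integers indexed by $Q_0\sqcup Q_1$, with $\sum_{v\in Q_0}d_v=n$ and $d_\alpha\le\min(d_{s\alpha},d_{t\alpha})$ for all arrows $\alpha$. Let $W(d)$ be the contribution to $W_n$ of the windings with $d_i$ elements of each colour $i$.

For a cycle $C$, and for $i\in Q_0\sqcup Q_1$, put
$$m_C=m_C(d)=\sum_{\alpha\in C_1}(d_{t\alpha}-d_\alpha)\in[0,n],\qquad w_i=\min\bigl(\{n\}\cup\{m_C:i\in C\}\bigr).$$
The part of an acyclic winding over $C$ is a disjoint union of exactly $m_C$ oriented paths. (This is the analogue of the token count on a circuit of a marked graph [CHEP].) In particular, if $W(d)>0$ and $w_i=0$, then $d_i=0$. With $0^0=1$, set
$$\Pi(d)=\prod_{\alpha\in Q_1}w_\alpha^{d_\alpha}\Big/\prod_{v\in Q_0}w_v^{d_v}.$$

**Proposition 1.**

1. *If $W(d)>0$, then $W(d)\le K^n\Pi(d)$.*
2. *If $m_C\ge1$ for every cycle $C$, then $W(d)\ge K^{-n}\Pi(d)$.*

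*Proof.* Label the vertices of colour $v$ by $1,\dots,d_v$. There are $W(d)\prod_v d_v!$ labelled acyclic windings of profile $d$.

*Part 1.* The *height* of a vertex is the length of a longest oriented path ending there. At each vertex that is not a source, choose an incoming arrow whose tail has height one less. These arrows form a spanning forest $T$. Its roots are the sources, and depth in $T$ equals height.

Suppose there are $s_v$ sources of colour $v$. Once the roots of each colour are ordered, $T$ is determined up to isomorphism by listing, in depth-first order, the colour of each vertex and the colours of its outgoing arrows in $T$. Hence there are at most $K^n\prod_v(d_v!/s_v!)$ labelled forests $T$.

Fix $T$, and record the colours of the incoming and outgoing arrows of $\Gamma$ at every vertex. There are at most $K^n$ records. Process the vertices in order of increasing height, breaking ties in a fixed way, and reveal the incoming arrows of each.

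The tail of an $\alpha$-arrow about to be revealed is a processed vertex with an unrevealed outgoing $\alpha$-arrow. The set of these candidates is known from the data so far. If $\alpha\in C$, the processed vertices form an initial segment of each of the $m_C$ paths over $C$, and a candidate must be the last vertex of such a segment. So there are at most $w_\alpha$ candidates.

No choice is needed for the arrows of $T$. Since $w_\alpha\ge w_{t\alpha}$, there are at most $\Pi(d)\prod_vw_v^{s_v}$ completions. Therefore
$$W(d)\le K^n\Pi(d)\prod_v\sum_{s\ge0}\frac{w_v^s}{s!}\le K^ne^{qn}\Pi(d).$$

*Part 2.* Put $k_\alpha=\lceil w_\alpha/q\rceil$. Cut $\{1,\dots,d_\alpha\}$ into consecutive blocks of length $k_\alpha$, the last possibly shorter. Choose a permutation $\pi_\alpha$ preserving each block, and draw $\alpha$-arrows
$$i\longmapsto\pi_\alpha(i)+d_{t\alpha}-d_\alpha\qquad(1\le i\le d_\alpha).$$
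Call the resulting labelled windings *special*. Applying $j!\ge k_\alpha^je^{-k_\alpha}$ to each block shows that there are at least $K^{-n}\prod_\alpha w_\alpha^{d_\alpha}$ of them.

Along an $\alpha$-arrow the label increases by $d_{t\alpha}-d_\alpha$, up to an error of at most $k_\alpha-1$. For every cycle $C$,
$$\sum_{\alpha\in C_1}(k_\alpha-1)<\sum_{\alpha\in C_1}w_\alpha/q\le m_C.\tag{2}$$
A closed oriented walk in $Q$ decomposes into cycles, so the label strictly increases from the start to the end of any lift of it. Hence special windings are acyclic.

We now bound the number of labellings that make a given $\Gamma$ special. If $w_v=n$, there are at most $w_v^{d_v}$ labellings of the vertices of colour $v$.

Otherwise choose $C\ni v$ with $m_C=w_v$. Suppose that $j\le w_v$ of the paths over $C$ contain a vertex of colour $v$. The first such vertices on these paths can be labelled in at most $\binom{d_v}{j}j!\le2^{d_v}w_v^j$ ways. By (2), each later label of colour $v$ exceeds the previous one on its path by an integer in $(0,2w_v)$. This gives at most $(4w_v)^{d_v}$ labellings.

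Thus at most $4^n\prod_vw_v^{d_v}/|\operatorname{Aut}\Gamma|$ special windings are isomorphic to $\Gamma$. Summing over $\Gamma$ finishes the proof. ∎

## 3. Optimizing the profile

For a subquiver $R$ and $x\in\mathbb R^{Q_0\sqcup Q_1}$, put
$$\chi_R(x)=\sum_{\alpha\in R_1}x_\alpha-\sum_{v\in R_0}x_v .$$
Let $\mathcal D_{-1}$ be the set of all nonempty subquivers. For $S\in\mathcal D_{-1}$, let $x^S$ be the indicator vector of $S$ divided by $|S_0|$.

The level sets $\{i:d_i\ge k\}$ of a profile are subquivers, so $x=d/n$ is a convex combination of the $x^S$. Also $0\le m_C(x^S)\le1$, and $m_C(x^S)=0$ exactly when $S$ contains $C$ or is disjoint from it.

Every such convex combination $x$ satisfies
$$\chi_{R\cup C}(x)\ge\chi_R(x)-m_C(x).\tag{3}$$
Indeed, if a vertex $v$ of $C$ is not in $R$, then neither is the arrow $\alpha$ of $C$ entering it, and $x_v-x_\alpha$ is one of the nonnegative summands of $m_C(x)$.

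The families $\mathcal C_j$ increase with $j$. Applying (3) at $x^S$ with $S\in\mathcal D_j$ gives $a_j\ge0$.

The members of $\mathcal D_0$ are full subquivers. So $\mathcal C_j$ depends only on the partition of $Q_0$ according to membership in the elements of $\mathcal D_{j-1}$. These partitions become coarser, so $\mathcal C_{j+1}=\mathcal C_j$ for some $j\le q$. Then $a_{j+1}=0$ and $\mathcal D_{j+1}=\mathcal D_j$, and the recursion is stationary. In particular $\mathcal C_{q+1}=\mathcal C_q$.

Put $R^0=\emptyset$ and
$$a_0=1-\rho,\qquad h_0=-\chi_Q,\qquad h_j=\chi_{R^j}-\chi_{R^{j-1}}\quad(j\ge1).$$
Then $-\log F(n)=\sum_{j=0}^qa_j\ell_{j+1}$. For all $j\ge0$ and $S\in\mathcal D_{j-1}$,
$$h_j(x^S)\ge a_j,\quad\text{with equality exactly when }S\in\mathcal D_j.\tag{4}$$

**Proposition 2.** $W_n^{1/n}\asymp F(n)$.

*Proof.* Let $d$ be a profile with $W(d)>0$, and put $x=d/n$. For $\tau>0$, let $R(\tau)$ be the union of the cycles with $m_C(x)\le e^{-\tau}$. Then
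$$-\tfrac1n\log\Pi(d)=h_0(x)\ell_1+H(x),$$
where, omitting terms with zero coefficient,
$$H(x)=\sum_\alpha x_\alpha\log\frac n{w_\alpha}-\sum_vx_v\log\frac n{w_v}=\int_0^\infty\chi_{R(\tau)}(x)\,d\tau.$$
Take $n$ large enough that $\ell_1\ge\dots\ge\ell_{q+1}\ge2(q+1)$.

*Upper bound.* Write $x=\sum_S p_Sx^S$ as a convex combination, and put
$$\varepsilon_j=\sum_{S\in\mathcal D_{j-1}\setminus\mathcal D_j}p_S,\qquad U=1+\sum_{j=0}^q\varepsilon_j\ell_{j+1}.$$
For $1\le j\le q$, the total weight outside $\mathcal D_{j-1}$ is $\varepsilon_0+\dots+\varepsilon_{j-1}\le U/\ell_j$. Hence $m_C(x)\le U/\ell_j$ for $C\in\mathcal C_j$. Also, by (4),
$$h_j(x)\ge a_j+c\varepsilon_j-KU/\ell_j\qquad(0\le j\le q).\tag{5}$$
The bound on $m_C(x)$ shows that $R(\tau)\supseteq R^j$ whenever $\tau\le\ell_{j+1}-\log U$. Start from the largest such $R^j$ with $1\le j\le q$, or from $R^0$ if there is none. Adding the cycles that define $R(\tau)$ one at a time, (3) gives
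$$\chi_{R(\tau)}(x)\ge\sum_{\substack{1\le j\le q\\ \tau\le\ell_{j+1}-\log U}}h_j(x)-Ke^{-\tau}.$$
Since the $h_j(x)$ are bounded, integration yields
$$H(x)\ge\sum_{j=1}^qh_j(x)\ell_{j+1}-K(1+\log U).$$
By (5),
$$-\tfrac1n\log\Pi(d)\ge-\log F(n)+c(U-1)-KU\sum_{j=0}^q\frac{\ell_{j+1}}{\ell_j}-K(1+\log U).$$
The sum tends to $0$, and $U\ge1$. So for large $n$ the right side is at least $-\log F(n)-K$. There are only polynomially many profiles, and Proposition 1 gives $W_n\le(KF(n))^n$.

*Lower bound.* Let $z^j$ be the average of the $x^S$ over $S\in\mathcal D_{j-1}$. Put
$$x'=\sum_{j=0}^q\frac{z^j}{\ell_{j+1}}+\Bigl(1-\sum_{j=0}^q\frac1{\ell_{j+1}}\Bigr)z^{q+1}.$$
Round the coordinates of $nx'$ down, and increase one vertex coordinate to restore size $n$. This gives a profile $d$ with $x=d/n=x'+O(1/n)$.

We have $m_C(z^0)>0$ for every $C$. For $j\ge1$, we have $m_C(z^j)=0$ exactly when $C\in\mathcal C_j$. So $m_C(x)\asymp1/\ell_j$ if $C$ first appears in $\mathcal C_j$, and $m_C(x)\asymp1$ if $C\notin\mathcal C_q=\mathcal C_{q+1}$. In particular, part 2 of Proposition 1 applies.

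It follows that $n/w_i\asymp\ell_j$ on $R^j\setminus R^{j-1}$, and $n/w_i\asymp1$ outside $R^q$. By (4), $h_j(x)=a_j+O(1/\ell_{j+1})$. Therefore
$$-\tfrac1n\log\Pi(d)=\sum_{j=0}^qh_j(x)\ell_{j+1}+O(1)=-\log F(n)+O(1).\qquad∎$$

## 4. Proof of Theorem A

The upper bound follows from (1) and Proposition 2. For the lower bound we show that many windings have few components, and then join their components.

**Few components.** Set $F(k)=1$ for the finitely many $k$ too small for its definition, and put $\gamma=(\rho-1)/2>0$. Then $F(k)\le KF(n)(k/n)^\gamma$ for $1\le k\le n$. Also $(k/n)^k\le1/n$ for $1\le k\le n/2$ and $n\ge4$.

By the upper bound, the number of isomorphism classes of acyclic windings with $n$ vertices and $s$ components is at most
$$\sum_{k_1+\dots+k_s=n}\prod_i(KF(k_i))^{k_i}\le(KF(n))^n\,n^{-\gamma(s-1)}.$$
The total number of classes is at least $W_n$. By Proposition 2, there is therefore a constant $L$ such that, for large $n$, at least $(cF(n))^n$ classes have at most $Ln/\log n$ components.

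**Joining components.** Fix a circuit $Z$ of the underlying undirected graph of $Q$, and an arrow $\alpha$ on it. An *exit* is a vertex of colour $s\alpha$ with no outgoing $\alpha$-arrow. An *entry* is a vertex of colour $t\alpha$ with no incoming $\alpha$-arrow.

Any connected acyclic winding can be given an exit and an entry as follows. If it has no vertex over $Z$, take a vertex whose colour is nearest to $Z$, and attach a copy of a shortest undirected path from that colour to $Z$. Now choose a component of the part over $Z$.

* If it is a circuit, delete one of its $\alpha$-arrows.
* If it is a path, prolong each end along $Z$ with new vertices until the next arrow would have colour $\alpha$.

This uses at most $3q$ new vertices, and the result is a connected acyclic winding.

Let $n'=n-\lceil3qLn/\log n\rceil$. Take an acyclic winding with $n'$ vertices and at most $Ln/\log n$ components. Modify each component as above. Join the components in a chain by $\alpha$-arrows from exits to entries. At the last exit, attach a path running along $Z$ that brings the number of vertices to $n$. Every added arrow is a bridge, so the result is a connected acyclic winding.

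The original is recovered by deleting some vertices and arrows and restoring at most $Ln/\log n$ arrows of colour $\alpha$. So each resulting class arises from at most
$$2^{(1+|Q_1|)n}(n^2+1)^{Ln/\log n}\le K^n$$
classes. Hence $\mathrm{NI}_Q(n)\ge K^{-n}(cF(n'))^{n'}=e^{O(n)}F(n)^n$, as required.

**Every depth occurs.** Fix $k\ge2$, and put $N=2^{k-1}$ and $u_0=0$. For $j=k-1,\dots,1$ in turn, and each multiple $i$ of $2^j$ in $[0,N)$, define
$$u_{i+2^{j-1}}=3^{k-j}-u_i.$$
By descending induction, $0\le u_i\le3^{k-j-1}$ when $2^j\mid i$. Consequently $2\le u_i\le3^{k-1}$ for $0<i<N$.

Put $D=3^{k-1}+1$. Let $Q$ have vertices $1,\dots,N$, with $D-u_{i-1}\ge1$ loops at $i$. Place $u_i$ arrows between $i$ and $i+1$, at least one in each direction.

Charge each arrow to its larger endpoint. Every vertex receives $D$ arrows. So $\rho=D$, and $\mathcal D_0$ consists of the full subquivers on the intervals $[1,i]$.

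Suppose $\mathcal D_{j-1}=\{[1,i]:2^{j-1}\mid i\}$. Then $R^j$ is $Q$ without the arrows between $t$ and $t+1$ for $2^{j-1}\mid t$. At $[1,i]$, the quantity defining $b_j$ is
$$D-1-\frac1i\sum_{0\le t<i,\ 2^{j-1}\mid t}u_t.$$
For $j<k$, the terms of the sum pair off consecutively, each pair summing to $3^{k-j}$. An unpaired last term is less than $3^{k-j}/2$. Hence
$$b_j=D-1-3^{k-j}/2^j,\qquad\mathcal D_j=\{[1,i]:2^j\mid i\}.$$
Finally $\mathcal D_{k-1}=\{Q\}$ and $b_k=D-1$. Thus $0<b_1<\dots<b_k$. ∎

## 5. Proof of Theorem B

From now on $Q=\mathbb L_r$ with $r\ge2$, and the local notation of §§2–4 is no longer in force.

### 5.1. An exact formula

For $m\in\mathbb Z_{\ge0}^r$, put $m!=\prod_i m_i!$. With $(a)_k$ the falling factorial, define
$$P_m(z)=\sum_{k\ge0}\frac{(-z)^k}{k!}\prod_{i=1}^r(m_i)_k,\qquad T_m(n)=[z^n]\frac1{P_m(z)}.$$
The following is an analogue of Dobiński's formula.

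**Lemma 3.** *We have $T_m(n)\ge0$ and $W_n=e^{-r}\sum_mT_m(n)/m!$.*

*Proof.* Consider words in the alphabet $\prod_i\{1,\dots,m_i\}$, where two letters commute if they differ in every coordinate. By the Cartier–Foata theorem [CF], the length generating function of the commutation classes is $1/\sum_J(-z)^{|J|}$, with $J$ running over the sets of pairwise commuting letters. This is $1/P_m(z)$.

Given a word, draw an arrow of colour $i$ from each position to the next position with the same $i$-th coordinate. We get an acyclic winding whose maximal paths of colour $i$, including those of length zero, are labelled injectively from $\{1,\dots,m_i\}$.

Conversely, the words giving such a labelled winding are read off from its topological orderings. These words form one commutation class, since any two topological orderings are connected by swaps of adjacent incomparable vertices.

Automorphisms act freely on the path labellings. So, if $\nu_i(\Gamma)$ is the number of maximal paths of colour $i$,
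$$T_m(n)=\sum_\Gamma\frac{\prod_i(m_i)_{\nu_i(\Gamma)}}{|\operatorname{Aut}\Gamma|}.$$
Now use $\sum_{a\ge0}(a)_\nu/a!=e$. ∎

### 5.2. The smallest zero of $P_m$

Schur's composition theorem [Sc] states that if $\sum f_kz^k$ has only real zeros and $\sum g_kz^k$ has only negative zeros, then $\sum k!f_kg_kz^k$ has only real zeros. Start from $(1-z)^{m_1}$ and compose with $(1+z)^{m_i}$ for $i=2,\dots,r$. This shows that all zeros of $P_m$ are real. They are positive because its coefficients alternate.

The next proof is the Gruber–Kunz induction for polymer systems [GK].

**Lemma 4.** *If $y>0$ and $0\le z\le y/\prod_i(m_i+y)$, then $P_m(z)\ge e^{-y}$.*

*Proof.* We may assume all $m_i\ge1$, since otherwise $P_m=1$. Put $\lambda_i=m_i/(m_i+y)$. We show by induction on $k\le m$ that $P_k(z)>0$, and that $P_k(z)\ge\lambda_iP_{k-\mathbf e_i}(z)$ whenever $k_i\ge1$.

This is clear if some coordinate of $k$ is zero. Otherwise, comparing coefficients gives
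$$P_k=P_{k-\mathbf e_i}-z\Bigl(\prod_{j\ne i}k_j\Bigr)P_{k-\mathbf 1}.$$
By induction, $P_{k-\mathbf 1}\le P_{k-\mathbf e_i}/\prod_{j\ne i}\lambda_j$. So $P_k/P_{k-\mathbf e_i}\ge1-z\prod_{j\ne i}(m_j+y)\ge\lambda_i$. Finally, $P_m\ge\lambda_1^{m_1}\ge e^{-y}$. ∎

For $m$ with positive coordinates, define $y=y(m)>0$ by $\sum_i y/(m_i+y)=1$. Put
$$x_i=m_i+y,\quad p_i=\frac y{x_i},\quad z_*=\frac y{\prod x_i},\quad\varepsilon=y^{-1/3},\quad\Delta=\max_i\Bigl|p_i-\frac1r\Bigr|,$$
$$N_m=\frac{m!\,e^{\sum x_i-y}}{\prod x_i^{m_i}}\cdot\frac{\varepsilon}{r^{r/2}(2\pi y)^{(r-1)/2}},\qquad A(\xi)=\kappa^{-1/3}\operatorname{Ai}(-\kappa^{-1/3}\xi),\qquad\beta=\frac{2r-1}{3r}.$$
For $r=2$, $P_m$ is a reversed Laguerre polynomial, and the next lemma is of the classical Plancherel–Rotach type. We need uniformity in $m$ and a correction term, so we prove it directly.

**Lemma 5.** *There is an entire function $B$, equal to $\beta A'$ at the zeros of $A$, such that*
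$$P_m(z_*e^{\varepsilon^2\xi})=N_me^{-y\varepsilon^2\xi}\bigl(A(\xi)+\varepsilon B(\xi)+O(\Delta+\varepsilon^{3/2})\bigr)$$
*as $y\to\infty$ and $\Delta\to0$, locally uniformly in $\xi\in\mathbb C$.*

*Proof.* Constants may depend on a compact set containing $\xi$. We have
$$P_m(z)=m!\,[u^m]\exp\Bigl(\sum u_i-z\prod u_i\Bigr).$$
Apply Cauchy's formula with $u_i=x_ie^{w_i}$ and $w_i=-p_i\varepsilon+\mathrm i\theta_i$. Writing $E(w)=e^w-1-w$, we obtain
$$P_m(z_*e^{\varepsilon^2\xi})=\frac{m!\,e^{\sum x_i-y-y\varepsilon^2\xi}}{(2\pi)^r\prod x_i^{m_i}}\int_{[-\pi,\pi]^r}e^\Phi\,d\theta,\qquad\Phi=\sum x_iE(w_i)-yE\Bigl(\varepsilon^2\xi+\sum w_i\Bigr).$$
Substitute $w_i=p_i\varepsilon t+\varepsilon^{3/2}v_i$ with $\sum v_i=0$. Then $\operatorname{Re}t=-1$ and the $v_i$ are purely imaginary. With $M=(|t|+|v|)^5$, Taylor expansion gives
$$\Phi=\sum\frac{v_i^2}{2p_i}-\frac{1-\sum p_i^2}6t^3-\xi t+\frac{\varepsilon^{1/2}t^2}2\sum p_iv_i+\varepsilon\Bigl(\frac t2\sum v_i^2-\frac{1-\sum p_i^3}{24}t^4-\frac{\xi t^2+\xi^2}2\Bigr)+O(\varepsilon^{3/2}M).$$
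Replacing each $p_i$ by $1/r$ yields $\Phi=\Phi_0+\varepsilon\Phi_1+O((\Delta+\varepsilon^{3/2})M)$, where
$$\Phi_0=\frac r2\sum v_i^2-\frac\kappa3t^3-\xi t,\qquad\Phi_1=\frac t2\sum v_i^2-\frac{1-r^{-2}}{24}t^4-\frac{\xi t^2+\xi^2}2.$$

To justify integrating this expansion, put
$$D(\theta)=\sum x_i(1-\cos\theta_i)-y\Bigl(1-\cos\sum\theta_i\Bigr).$$
We have $D\ge0$, by $|\sin(\sum\theta_i/2)|\le\sum|\sin(\theta_i/2)|$, Cauchy–Schwarz and $\sum p_i=1$. Since $\partial_\xi\Phi=O(|t|)$, and $\Phi=O(1)$ at $\theta=0$,
$$\operatorname{Re}\Phi=-e^{-\varepsilon}D-\sum x_i(e^{-p_i\varepsilon}-e^{-\varepsilon})(1-\cos\theta_i)+O(|t|)\le-cD-c\varepsilon^{-2}|\theta|^2+K|t|.$$
Here $|t|\le1+\sqrt r\,|\theta|/\varepsilon$. So the region $|\theta|>\varepsilon^{3/4}$ contributes $O(\exp(-c\varepsilon^{-1/2}))$. On its complement, $D=\sum|v_i|^2/(2p_i)+O(1)$, and hence
$$\operatorname{Re}\Phi\le K-c(|t|^2+|v|^2).$$
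The same bound holds everywhere for $\Phi_0$. We may therefore integrate $e^{\Phi_0}(1+\varepsilon\Phi_1)$ over all $(t,v)$ instead, with error $O(\Delta+\varepsilon^{3/2})$ in the rescaled integral.

In the coordinates $t,v_1,\dots,v_{r-1}$, the Jacobian is $\varepsilon y^{-(r-1)/2}$. The Gaussian integral over $\operatorname{Im}v$ is $(2\pi)^{(r-1)/2}r^{-r/2}$, and the Gaussian mean of $\sum v_i^2$ is $-2\kappa$. Put
$$\langle g\rangle=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}t=-1}g(t)e^{-\kappa t^3/3-\xi t}\,dt.$$
Airy's integral gives $\langle1\rangle=A$ and $\langle t\rangle=-A'$. The expansion follows, with
$$B=\Bigl\langle-\kappa t-\frac{1-r^{-2}}{24}t^4-\frac{\xi t^2+\xi^2}2\Bigr\rangle.$$
Integration by parts gives $\langle g'\rangle=\langle(\kappa t^2+\xi)g\rangle$. At a zero of $A$, this implies $\langle t^2\rangle=0$ and $\kappa\langle t^4\rangle=2\langle t\rangle$. There, $B=\bigl(\kappa+\frac{1-r^{-2}}{12\kappa}\bigr)A'=\beta A'$. ∎

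**Lemma 6.** *As $y\to\infty$, $\Delta\to0$ and $y/n\to0$,*
$$T_m(n)\sim\frac{\kappa^{2/3}\,z_*^{-n}e^{-(n-y)\eta_m}}{\operatorname{Ai}'(-\zeta)\,y^{2/3}N_m},\qquad\text{where}\quad\eta_m=\frac{\zeta\kappa^{1/3}}{y^{2/3}}-\frac\beta y+O\bigl(\Delta y^{-2/3}+y^{-7/6}\bigr).$$

*Proof.* By Lemma 4, $P_m$ has no zero in $[0,z_*]$. The first positive zero of $A$ is $\zeta\kappa^{1/3}$, and it is simple. By Lemma 5 and Hurwitz's theorem, the smallest zero of $P_m$ is a simple zero $z_1=z_*e^{\eta_m}$, with $\eta_m$ as stated. Locally uniform convergence permits differentiation, so
$$-z_1P_m'(z_1)\sim N_me^{-y\eta_m}y^{2/3}\kappa^{-2/3}\operatorname{Ai}'(-\zeta),\qquad\frac{z_1P_m''(z_1)}{P_m'(z_1)}=O(y).$$
Write $(1-z/z_1)/P_m(z)=\sum_k g_k(z/z_1)^k$. The remaining zeros of $P_m$ are real and exceed $z_1$. Hence $g_k\ge0$, and
$$\sum g_k=\frac{-1}{z_1P_m'(z_1)},\qquad\frac{\sum kg_k}{\sum g_k}=-\frac{z_1P_m''(z_1)}{2P_m'(z_1)}=o(n).$$
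By Markov's inequality, $z_1^nT_m(n)=\sum_{k\le n}g_k\sim\sum_k g_k$. ∎

### 5.3. Summing over $m$

Put
$$m^0=(r-1)Y\mathbf 1,\qquad\delta=m-m^0,\qquad\Psi_0=n\log(r^rY^{r-1})-(r-1)n+r(r-1)Y.$$

**Tails.** The coefficients of $1/P_m$ are nonnegative. Lemma 4 with $y=Y$ therefore gives, for every $m$,
$$\frac{T_m(n)}{m!}\le e^YY^{-n}\prod_ig(m_i),\qquad g(k)=\frac{(k+Y)^n}{k!}.$$
The sequence $g$ is log-concave. Uniformly for bounded $u=k/Y$,
$$n^{-1}\log g(k)=\log Y+\log(1+u)-u/r+o(1),$$
and $\log(1+u)-u/r$ has its unique maximum at $u=r-1$. So for each fixed $\gamma>0$, the terms with $|\delta|>\gamma Y$ sum to at most $e^{\Psi_0-c_\gamma n}$ for large $n$, where $c_\gamma>0$.

We can thus choose $\gamma_n\to0$, with $\gamma_n\ge1/\log n$, such that the terms with $|\delta|>\gamma_nY$ sum to at most $e^{\Psi_0-\sqrt n}$.

**Central terms.** Uniformly for $|\delta|\le\gamma_nY$, Lemma 6 and Stirling's formula give
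$$\frac{T_m(n)}{m!}\sim G\,e^{\Psi(m)-(n-y)\eta_m},\qquad G=\frac{\kappa^{2/3}r^{r/2}(2\pi Y)^{(r-1)/2}}{\operatorname{Ai}'(-\zeta)\,Y^{1/3}\,(2\pi(r-1)Y)^r},$$
where
$$\Psi(m)=-n\log z_*+y+\sum_i(m_i\log x_i-x_i-2m_i\log m_i+2m_i).$$
This is a smooth symmetric function of $m\in\mathbb R_{>0}^r$. On the diagonal $m=(r-1)y\mathbf 1$, it equals
$$n\log(r^ry^{r-1})-r(r-1)y\log\frac{(r-1)^2y}r+(r-1)^2y.$$
By the definition of $Y$ and symmetry, $\nabla\Psi(m^0)=0$ and $\Psi(m^0)=\Psi_0$.

We have $\partial_i(-\log z_*)=1/x_i$, and $\partial_iy=1/(r(r-1))$ on the diagonal. The terms of $\Psi$ other than $-n\log z_*$ have Hessian $O(1/Y)=o(n/Y^2)$. Hence
$$\Psi(m)=\Psi_0-(1+o(1))\frac n{2r^2Y^2}\Bigl(|\delta|^2+\frac{(\sum\delta_i)^2}{r(r-1)}\Bigr).$$
Since $y-Y=O(|\delta|)$ and $\Delta=O(|\delta|/Y)$,
$$(n-y)\eta_m=(n-Y)\Bigl(\frac{\zeta\kappa^{1/3}}{Y^{2/3}}-\frac\beta Y\Bigr)+O\bigl(nY^{-5/3}|\delta|+nY^{-7/6}\bigr).$$
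The error is $o(1+\sqrt n\,|\delta|/Y)$.

The Gaussian width $Y/\sqrt n$ tends to infinity and is $o(\gamma_nY)$. The quadratic form in parentheses has determinant $r/(r-1)$. By Lemma 3 and dominated convergence,
$$W_n\sim e^{-r}G\Bigl(\frac{2\pi r^2Y^2}n\Bigr)^{r/2}\sqrt{\frac{r-1}r}\;\exp\Bigl(\Psi_0-\zeta\kappa^{1/3}\frac{n-Y}{Y^{2/3}}+\beta\frac{n-Y}Y\Bigr).\tag{6}$$
The tails are negligible because this expression is $e^{\Psi_0-o(\sqrt n)}$.

Finally, $e^{\beta(n-Y)/Y}=((r-1)^2Y/r)^{(2r-1)/3}$. Substituting this and $G$ turns the right side of (6) into the expression in Theorem B.

### 5.4. Connectedness and automorphisms

It remains to show that $\mathrm{NI}_{\mathbb L_r}(n)\sim W_n$.

We have $d\Psi_0/dn=\log(r^rY^{r-1})$, and the logarithms of the other factors in (6) have derivative $o(1)$. Thus
$$W_n/W_{n-1}\sim r(n/\log n)^{r-1}.$$
Disconnected windings contribute at most $\sum_{1\le k\le n/2}W_kW_{n-k}$ to $W_n$. For large $n$, the ratio of the $k$-th term to the previous one is at most $1/2$ when $k\le n/4$, and at most $1+o(1)$ when $k\le n/2$. So this sum is $O(W_{n-1})=o(W_n)$.

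A connected acyclic winding with a nontrivial automorphism has one of prime order $p$, which acts freely. The quotient is a connected winding with $n/p$ vertices. It is acyclic, since a cycle in it would lift to an infinite oriented walk. The original is determined by the quotient and a function from its at most $rn/p$ arrows to $\mathbb Z/p$.

By Theorem A, the number of such windings is at most
$$\sum_{p\mid n}p^{rn/p}\,\mathrm{NI}_{\mathbb L_r}(n/p)\le K^nn^{(r-1)n/2}=o(W_n).$$
Hence $\mathrm{NI}_{\mathbb L_r}(n)\sim W_n$, which proves Theorem B. ∎
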